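\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\KK{{\mathbb K}}
\newcommand\A{{\mathcal A}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\Oo{{\mathcal O}}
\newcommand\R{{\mathcal R}}
\newcommand\St{{\mathcal S}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\step[1]{\smallskip\noindent\textsl{#1 step.}}

\title{Holonomic orthogonal polynomials of Jacobi type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
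A sequence of orthogonal polynomials is called holonomic if it satisfies a linear differential equation, of any order, whose coefficients are polynomials in the variable and in the degree. We classify the holonomic sequences whose recurrence coefficients are bounded, with the off-diagonal ones bounded away from zero. This covers every compactly supported measure with a nonzero absolutely continuous part. These sequences are exactly those obtained from the associated Jacobi polynomials by a polynomial change of variable and a rational spectral transformation. They are also exactly those which, suitably normalized, have a D-finite generating function.
\end{abstract}

\maketitle

\section{Introduction and results}

The problem of finding the orthogonal polynomials which solve differential equations took its classical form in the work of Bochner \cite{Bo} and H.L. Krall \cite{Kr}. By orthogonal polynomials we mean monic polynomials $(p_n)_n$ satisfying
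\begin{equation}\label{ttrr}
xp_n=p_{n+1}+v_np_n+u_np_{n-1},\qquad p_{-1}=0,\quad p_0=1,
\end{equation}
with complex $v_n$ and $u_n\ne0$. Bochner and Krall asked when they are eigenfunctions of a differential operator, that is, bispectral in the sense of \cite{DG}.

On a bounded interval, the basic examples are the Jacobi and the Krall-Jacobi polynomials (see \cite{GY}). Dur\'an and de la Iglesia \cite{DI} placed them among the Jacobi type polynomials, which are certain linear combinations of a fixed number of consecutive Jacobi polynomials. They showed that all of these are bispectral, and that only the Krall-Jacobi families are orthogonal. The Bochner-Krall problem itself has recently been solved by Castillo and Shapiro \cite{CS} (see \cite{Ca} for longer recurrences).

Many explicit families, however, satisfy differential equations in which the degree does not enter as an eigenvalue. This happens for the associated Jacobi polynomials \cite{Wi}, the sieved ultraspherical polynomials \cite{AAA}, and the polynomials orthogonal with respect to a Jacobi weight times a rational function. Allowing an arbitrary dependence on the degree brings in the whole Laguerre-Hahn class \cite{Ha,Ma1}, whose coefficients are governed by equations of Painlev\'e type \cite{Ma2}. The natural notion in between comes from the holonomic approach to special functions \cite{Ze}. We say that $(p_n)_n$ is \emph{holonomic} if there are polynomials $\ell_i(\nu,x)$, not all zero, such that
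\begin{equation}\label{hol}
\sum_{i=0}^r\ell_i(n,x)\,p_n^{(i)}(x)=0,\qquad n\ge0.
\end{equation}
The Bochner-Krall problem is the case in which only $\ell_0$ depends on $n$, and does not depend on $x$.

In this paper we find all the holonomic sequences for which
\begin{equation}\label{bdd}
(v_n)_n,\quad (u_n)_n\quad\mbox{and}\quad(1/u_n)_n\quad\mbox{are bounded.}
\end{equation}
By a theorem of Dombrowski \cite{Do}, this assumption holds for every positive measure with compact support and nonzero absolutely continuous part.

Let $\hat p_n$ be the solution of \eqref{ttrr}, for $n\ge1$, with $\hat p_0=0$ and $\hat p_1=1$. The Stieltjes function $\St$ is the series in $1/x$ determined by $p_n\St-\hat p_n=O(x^{-n-1})$, $n\ge0$. It is never rational. We call $a,b,c\in\CC$ \emph{admissible} if $c\ne0,-1,\ldots$ and $a,b,c-a,c-b\ne-1,-2,\ldots$. Then
$$
\St_{a,b,c}(y)=\frac{{}_2F_1(a+1,b+1;c+2;1/y)}{y\;{}_2F_1(a,b;c;1/y)}
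$$
is the Stieltjes function of the associated Jacobi polynomials $(J_j)_j$ on $[0,1]$, whose numerators we denote by $\hat J_j$. For $a=0$ the $J_j$ are the Jacobi polynomials for the weight $y^b(1-y)^{c-b}$. Recall that a series in $x$ and $t$ is D-finite if its partial derivatives span a finite-dimensional space over $\CC(x,t)$.

\begin{theorem}\label{main}
Under the assumption \eqref{bdd}, the following are equivalent.
\begin{enumerate}
\item The sequence $(p_n)_n$ is holonomic.
\item There are numbers $c_n\ne0$ such that $\sum_nc_np_n(x)t^n$ is D-finite.
\item There are admissible $a,b,c$, a nonconstant polynomial $P$, and polynomials $f_1,\ldots,f_4$ with $f_1f_4\ne f_2f_3$, such that
$$
\St(x)=\frac{f_1(x)\St_{a,b,c}(P(x))+f_2(x)}{f_3(x)\St_{a,b,c}(P(x))+f_4(x)}.
$$
\item There are admissible $a,b,c$, a nonconstant polynomial $P$, polynomials $f_3$, $f_4$ and $Q\ne0$, and polynomials $\alpha_n,\beta_n$ of degree bounded in $n$, such that
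$$
Qp_n=\alpha_nK_j+\beta_nK_{j+1},\qquad K_j=f_4J_j(P)+f_3\hat J_j(P),\qquad j=\lfloor n/\deg P\rfloor.
$$
\end{enumerate}
\end{theorem}

Thus the device of combining consecutive Jacobi polynomials, which is the starting point of \cite{DI}, is forced by \eqref{hol} once association and polynomial mappings are allowed. The two operations in (3) are well known: they are the polynomial mappings of \cite{GV} and the rational spectral transformations of \cite{Zh}. The new point is that nothing else occurs. To our knowledge, neither (1) nor (2) has been characterized before. We do not settle the case in which \eqref{bdd} fails, where the Hermite, Laguerre and Bessel polynomials give further solutions. The algebraic part of the argument (Theorem \ref{rank2}) does hold there.

Section 2 contains the direct implications. In Section 3 we show that a holonomic recurrence is equivalent to a $2\times2$ difference system with rational coefficients, which is compatible with a differential system in $x$. Section 4 is devoted to the canonical solutions of this system, in the sense of Birkhoff \cite{Bi}. In Section 5 we prove that the coefficients connecting these solutions across the spectrum obey a quadratic identity, which forces them to be periodic up to a geometric factor. This periodicity produces the polynomial $P$ and the hypergeometric equation. The underlying principle, that compatibility with a differential system preserves Birkhoff's data, is that of isomonodromic deformations of difference equations \cite{Bor,Kri}.

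\section{Preliminaries}

We write $\partial=d/dx$. The \emph{slope} of a vector $(y_1,y_2)^T$ is $y_2/y_1$. Two functions are \emph{equivalent} if one is the image of the other under a M\"obius transformation with rational coefficients. A sequence is P-recursive if it satisfies a linear recurrence with polynomial coefficients.

Put $F_j(t)={}_2F_1(a+j,b+j;c+2j;t)$ and
$$
\kappa_{2j}=\frac{(b+j)(c-a+j)}{(c+2j-1)(c+2j)},\qquad \kappa_{2j+1}=\frac{(a+j)(c-b+j)}{(c+2j)(c+2j+1)}.
$$
The contiguous relations of Gauss give
\begin{align}\label{g1}
F_{j-1}&=(1-(\kappa_{2j-1}+\kappa_{2j})t)F_j-\kappa_{2j}\kappa_{2j+1}t^2F_{j+1},\\\label{g2}
(1-t)F_0'&=\frac{ab}{c}F_0-\frac{ab(c-a)(c-b)}{c^2(c+1)}\,tF_1.
\end{align}
The polynomials $J_j$ satisfy \eqref{ttrr} with $v_j=\kappa_{2j+1}+\kappa_{2j+2}$ and $u_j=\kappa_{2j}\kappa_{2j+1}$. By \eqref{g1},
\begin{equation}\label{second}
\epsilon_j(y):=F_0(1/y)\big(J_j\St_{a,b,c}-\hat J_j\big)(y)=\kappa_2\kappa_3\cdots\kappa_{2j+1}\,y^{-j-1}F_{j+1}(1/y).
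\end{equation}

\begin{lemma}\label{jac}
The vector $(J_j,\hat J_j,J_{j+1},\hat J_{j+1})$ satisfies a first order differential system whose coefficients are rational in $j$ and $y$, with a denominator of the form $\rho(j)y(1-y)$. The series $\sum_jJ_j(y)t^j$ and $\sum_j\hat J_j(y)t^j$ are D-finite.
\end{lemma}

\begin{proof}
By \eqref{g1} and \eqref{g2}, the vector $\mathbf e_j=(\epsilon_j,\epsilon_{j+1})^T$ satisfies $\mathbf e_j'=B_j\mathbf e_j$, where $B_j$ has such coefficients. Also $\mathbf e_j=M_j\mathbf e_0$, where $M_j$ is the polynomial transfer matrix of the recurrence. Since $\epsilon_1/\epsilon_0$ is not rational, $M_j'=B_jM_j-M_jB_0$. The first claim follows, because the columns of $M_j\left(\begin{smallmatrix}1&0\\J_1&1\end{smallmatrix}\right)$ are $(J_j,J_{j+1})^T$ and $(\hat J_j,\hat J_{j+1})^T$.

The recurrence gives a differential equation in $t$ for each generating function. For the variable $y$ we count dimensions as in \cite{Li}. The expressions $y^iJ_{j+l}^{(k)}$ with $i+k+l\le N$ are combinations of the four entries above. The coefficients have a common denominator, and numerators of degree $O(N)$ in $j$ and $y$. So these expressions, more than $N^3/6$ in number, span a space of dimension $O(N^2)$ over $\CC$. A linear relation among them gives the equation in $y$. The same applies to $\hat J_j$.
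\end{proof}

\begin{lemma}\label{easy}
In Theorem \ref{main}, $(3)\Rightarrow(4)\Rightarrow(1)$ and $(3)\Rightarrow(2)\Rightarrow(1)$.
\end{lemma}

\begin{proof}
$(3)\Rightarrow(4)$. Put $Q=f_1f_4-f_2f_3$, $s=f_1p_n-f_3\hat p_n$ and $\hat s=f_4\hat p_n-f_2p_n$. Then $\deg s\le n+C$ and $s\,\St_{a,b,c}(P)-\hat s=O(x^{-n+C})$, with $C$ independent of $n$. The pairs $(J_j,\hat J_j)(P)$ and $(J_{j+1},\hat J_{j+1})(P)$ form a basis of $\CC[x]^2$, so
\begin{equation}\label{ab}
(s,\hat s)=\alpha_n(J_j,\hat J_j)(P)+\beta_n(J_{j+1},\hat J_{j+1})(P).
\end{equation}
By Cramer's rule, $\alpha_n$ and $\beta_n$ are constant multiples of
$$
s\cdot(J_i\St_{a,b,c}-\hat J_i)(P)-J_i(P)\big(s\,\St_{a,b,c}(P)-\hat s\big),\qquad i=j+1,\ j.
$$
For $j=\lfloor n/\deg P\rfloor$ these have bounded degree. Finally, $Qp_n=f_4s+f_3\hat s$.

$(4)\Rightarrow(1)$. Fix the class of $n$ modulo $\deg P$. By Lemma \ref{jac}, each of the finitely many functions $x^iK_j/Q$ and $x^iK_{j+1}/Q$ that occur is annihilated, for large $n$, by an operator with coefficients in $\CC(n,x)$. Take a common left multiple of these operators over all the classes and clear denominators. Then multiply by a polynomial in $n$ which vanishes at the exceptional degrees.

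$(3)\Rightarrow(2)$. Fix again the class of $n$. Regard the coefficients of $\alpha_n,\beta_n$ in \eqref{ab} as unknowns, and set $p=(f_4s+f_3\hat s)/Q$ and $\hat p=(f_2s+f_1\hat s)/Q$. Require that $p$ and $\hat p$ be polynomials, that $\deg p\le n$, and that $p\St-\hat p=O(x^{-n-1})$. This is a linear system of fixed size, and its solutions give exactly the multiples of $(p_n,\hat p_n)$.

The entries of the system are built from Taylor coefficients of $J_j$ and $\hat J_j$ at fixed points, from their top coefficients, and from the first coefficients of $\epsilon_j$ and $P^{\pm j}$ at infinity. All of these are P-recursive in $j$. Since the kernel is a line, every vector of cofactors lies in it, and for each $j$ one of them is nonzero. Hence a generic constant combination of the cofactor vectors is a P-recursive solution which never vanishes. This gives the $c_n$, and (2) follows from Lemma \ref{jac} and the closure of D-finite series under Hadamard products \cite{Li}.

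$(2)\Rightarrow(1)$. The operators $x^i\partial^k(t\partial_t)^l$ with $i+k+l\le N$ map a D-finite series into a space of dimension $O(N^2)$. A linear relation among their images is an equation \eqref{hol}.
\end{proof}

\section{A system of rank two}

For $d\ge1$, let $T_n$ be the product of $d$ transfer matrices of \eqref{ttrr} which takes $(p_{dn},p_{dn+1})^T$ to $(p_{dn+d},p_{dn+d+1})^T$. The next theorem does not use \eqref{bdd}.

\begin{theorem}\label{rank2}
Let $(p_n)_n$ be holonomic. Then there are $d\ge1$, a matrix $A\in GL_2(\CC(\nu)[x])$, a traceless matrix $B$ over $\CC(\nu,x)$, and matrices $G_n$ over $\CC[x]$ of bounded degree with $\det G_n\ne0$, such that
\begin{align}\label{gauge}
T_nG_n&=G_{n+1}A(n)\qquad\mbox{for large $n$,}\\\label{flat}
\partial A(\nu)&=B(\nu+1)A(\nu)-A(\nu)B(\nu).
\end{align}
\end{theorem}

\begin{proof}
Let $\R$ be the ring of complex sequences modulo those of finite support. It contains $\CC(\nu)$, and the shift $\sigma$ is an automorphism of it. Tensor products are taken over $\CC(\nu)$. For a $\CC(\nu)$-algebra $\mathcal C$ put $\F_{\mathcal C}=x^\nu\mathcal C((1/x))$, and write $\F=\F_{\CC(\nu)}$. We set $\sigma x^\nu=x\cdot x^\nu$ and $\partial x^\nu=\nu x^{-1}x^\nu$, so that $\sigma$ and $\partial$ commute. Note that $\mathcal C\otimes\F$ embeds in $\F_{\mathcal C}$. The \emph{support} of an element $f$ of $\R\otimes\F$ is the smallest subspace $V\subset\F$ with $f\in\R\otimes V$, and likewise for other spaces in place of $\F$. The proof has four steps.

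\step{First} The sequence $(p_n)_n$ defines an element $p\in\F_\R$, which is annihilated by $L=\sum_i\ell_i(\nu,x)\partial^i$. Applying a $\CC(\nu)$-linear functional on $\R$ to the coefficients of $p$ gives an element of the kernel of $L$ in $\F$. This kernel has finite dimension over $\CC(\nu)$. Hence $p\in\R\otimes\F$, and its support $V$ lies in the kernel.

Let $M$ be the $\CC(\nu)[x]$-module generated by $V$ and $\sigma^{-1}V$. It is free of finite rank, and each of its elements satisfies a linear differential equation over $\CC(\nu,x)$. We have $\sigma p=(x-v)p-u\sigma^{-1}p$ with $u,v\in\R$ and $u$ invertible. Taking supports, we get $\sigma V\subset M$ and $\sigma^{-2}V\subset M$. Therefore $\sigma M=M$.

\step{Second} The bivector
$$
\xi=(u_1\cdots u_n)^{-1}\,p\wedge\sigma p\in\R\otimes\textstyle\bigwedge^2_{\CC(\nu)[x]}M
$$
is fixed by $\sigma$. So it is either zero or nonzero for all large $n$. We claim that it is nonzero.

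In a basis of $M$, the element $p$ is a sequence of polynomial vectors $\mathbf p(n)$ of bounded degree, and $\sigma$ acts through matrices which are invertible over $\CC[x]$ for large $n$. Using these matrices to transport $\mathbf p(n)$ to a fixed index, we obtain a vector solution of \eqref{ttrr}. If $\xi=0$, this solution is $\varrho_n(x)\mathbf v$ with $\mathbf v$ a fixed primitive vector. Then $\varrho_n$ divides $\mathbf p(n)$, so it is a nonzero polynomial solution of \eqref{ttrr} of bounded degree. This is impossible: the degrees cannot decrease forever, and once they fail to decrease they increase at every step.

\step{Third} We show that, along an arithmetic progression, $p$ and $\sigma p$ lie in a submodule of rank two.

The support $U$ of $\xi$ is finite-dimensional and $\sigma U=U$. Thus the coordinates of $\xi$ solve a linear difference system over $\CC(\nu)$. We use the following facts \cite[Chapter 1 and Proposition 4.1]{PS1}. The solutions of such a system generate a Picard-Vessiot ring inside $\R$. For some $d$, the restriction of this ring to the multiples of $d$ is a domain. Its fraction field $\mathcal C$ has $\CC$ as field of constants for $\tau=\sigma^d$. The Galois group $\G$ of $\mathcal C$ is a connected linear algebraic group, its fixed field is $\CC(\nu)$, and it acts algebraically on the space $U_0$ of $\tau$-fixed vectors of $\mathcal C\otimes U$.

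Let $M_{\mathcal C}\subset\F_{\mathcal C}$ be the $\mathcal C(x)$-span of $M$. The decomposable bivector $\xi\in U_0$ defines a $\tau$-stable plane $\E\subset M_{\mathcal C}$. We make two observations, both based on the fact that $\tau$ raises the degree of a series by $d$.

(a) The space $M_{\mathcal C}$ has no $\tau$-stable line, so its stable planes are simple difference modules. Indeed, a generator $f$ of the intersection of such a line with $\mathcal C\otimes M$ would satisfy $\tau f\in\mathcal Cf$.

(b) An isomorphism $\iota:\E\to\E'$ of stable planes is multiplication by a series $\gamma\in\CC((1/x))$. Indeed, take a basis $f,g$ of $\E\cap(\mathcal C\otimes M)$ over $\mathcal C[x]$. The matrix of $\tau$ in this basis has determinant in $\mathcal C$, and $\tau$ multiplies the series $f\iota(g)-g\iota(f)$ by that determinant. Hence this series vanishes. So $\iota$ is multiplication by a series, which is fixed by $\tau$.

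The group $\G$ permutes the finitely many isotypic components of the socle of $M_{\mathcal C}$. Being connected, it has no proper subgroup of finite index, so it preserves the component $\mathcal I$ which contains $\E$. By Borel's fixed point theorem, any Borel subgroup of $\G$ fixes a point in the closure of the orbit of $[\xi]$ in $\mathbb P(U_0)$. This point defines a stable plane $\E'\subset\mathcal I$. By (a) and (b), $\E'=\gamma\E$ with $\gamma\in\CC((1/x))$. Hence the Borel subgroup preserves $\E$ as well. As $\G$ is the union of its Borel subgroups, $\E$ is $\G$-invariant, and so it is defined over $\CC(\nu,x)$.

Thus $E=\E\cap M$ is a saturated submodule of rank two, with $\tau E=E$. For large $n$ divisible by $d$, the nonzero bivector $p\wedge\sigma p$ lies in the corresponding specialization of $\bigwedge^2E$. So $p$ and $\sigma p$ lie in that of $E$.

\step{Fourth} We replace $\nu$ by $d\nu$, so that $\tau$ becomes the unit shift. Let $Y=(Y_1,Y_2)^T$ be a basis of $E$, and define $A$ and $G_n$ by
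\begin{equation}\label{pG}
\tau Y=AY,\qquad (p_{dn},p_{dn+1})^T=G_nY,
\end{equation}
the second identity being one of series whose coefficients are germs of sequences. This gives \eqref{gauge}.

To find $B$ we differentiate $Y$ repeatedly, as in the theory of \cite{HS}. The $\CC(\nu,x)$-spans $N_k$ of $E,\partial E,\ldots,\partial^{k-1}E$ are $\tau$-stable, and their dimensions are bounded by the first step. Each $N_{k+1}/N_k$ is a quotient of the simple module $N_1$, so it has dimension $2$ or $0$. Hence, for the first $k$ with $N_{k+1}=N_k$, there is a unique matrix operator $\mathcal D=\partial^k+C_1\partial^{k-1}+\cdots$ with $\mathcal DY=0$. By uniqueness, $A^{-1}\tau(\mathcal D)A=\mathcal D$. The coefficients of $\partial^{k-1}$ give \eqref{flat} for $B=-C_1/k$. Since $\det A$ does not depend on $x$, the trace of $B$ does not depend on $\nu$, and it can be subtracted.
\end{proof}

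From now on $(p_n)_n$ is holonomic and satisfies \eqref{bdd}. We write $\A_j(\nu)=A(\nu+j-1)\cdots A(\nu)$.

\begin{lemma}\label{norm}
The matrices in Theorem \ref{rank2} can be chosen so that
$$
A=A_0(x)+A_1(x)/\nu+O(\nu^{-2}),\qquad \det A=1+O(\nu^{-2}),
$$
and the following hold for some constant $C$.
\begin{enumerate}
\item $\deg_x\A_j^{\pm1}\le dj+C$, and $\Delta=\tr A_0$ has degree $d$.
\item For each $x$ outside a finite set, $\|G_n(x)^{\pm1}\|\le C^n$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{gauge}, $\det G_n$ is a constant multiple of a fixed polynomial $q$. So $H_n=qG_n^{-1}$ is a polynomial matrix of bounded degree. We first show that the coefficients of $G_n$ and $H_n$ are $O(n^C)$.

By \eqref{bdd}, the coefficient of $x^{n-i}$ in $p_n$ is $O(n^i)$. The series $x^iY_1,x^iY_2$ are linearly independent over $\CC(\nu)$. Therefore \eqref{pG} expresses the coefficients of $G_n$ as $\CC(\nu)$-linear combinations of finitely many top coefficients of $p_{dn}$ and $p_{dn+1}$. This gives the bound for $G_n$.

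A row $(f,g)$ of $H_n$ satisfies $f+g\,p_{dn+1}/p_{dn}=qY_i/p_{dn}$, and each coefficient on the right has polynomial growth. Now $p_{n+1}/p_n=x-v_n-u_n/(x-v_{n-1}-\cdots)$. Each coefficient of this series is bounded in $n$. The Hankel determinants of its fractional part are, up to sign, products of $u_n,u_{n-1},\ldots$, so each of them is bounded away from zero. Hence $g$, and then $f$, are recovered from finitely many coefficients of $qY_i/p_{dn}$ by a bounded linear map. This gives the bound for $H_n$.

We have $q\A_j(n)=H_{n+j}T_{n+j-1}\cdots T_nG_n$, and a similar formula for the inverse. Thus $\A_j^{\pm1}$ has degree at most $dj+C$ in $x$ and is $O(\nu^C)$, with $C$ independent of $j$.

Let $\Oo$ be the local ring of $\CC(\nu)$ at infinity, and let $\Oo_x$ be the localization of $\Oo[x]$ at the prime $1/\nu$. It is a discrete valuation ring with residue field $\CC(x)$. By the last bound, $\sum_{j\in\ZZ}\tau^j(\Oo_xY_1+\Oo_xY_2)$ is a lattice, and it is $\tau$-invariant. Every lattice has a basis which is also a basis of $E$. Indeed, up to powers of $\nu$, it is reached by passing finitely many times to the sublattice defined by a line of $\CC(x)^2$. Each such line can be moved to a coordinate axis by $SL_2(\CC[x])$, and then it is enough to divide one basis vector by $\nu$.

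In a basis of the invariant lattice chosen in this way, $A\in GL_2(\Oo[x])$, and all the previous bounds persist. Multiplying $A$ by a unit of $\Oo$, and rescaling $G_n$ accordingly, we normalize $\det A$ and obtain (2).

Finally, $\deg A_0^j\le dj+C$ gives $\deg\Delta\le d$. The zeros of the $p_n$ are bounded, so $|p_{dn}(x)|\ge(|x|-C)^{dn}$ for large $|x|$. By \eqref{gauge} and (2), the spectral radius of $A_0(x)$ is at least a constant times $|x|^d$. Hence $\deg\Delta=d$.
\end{proof}

\section{Canonical solutions}

Put $K=\Delta^{-1}([-2,2])$ and $\Omega=\CC\setminus K$. The set $\Omega$ is connected, by the maximum principle. On $\Omega$ we define $z$ by $z+1/z=\Delta$ and $|z|>1$. Since $\Delta^2-4$ is not a square, $\KK=\CC(x,z)$ is a quadratic extension of $\CC(x)$. Choose $e_\pm\in\KK^2$ with $A_0e_\pm=z^{\mp1}e_\pm$ and $e_+\wedge e_-=1$, where $\wedge$ now denotes the determinant. Their coordinates are nonzero, because $z\notin\CC(x)$.

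\begin{lemma}\label{formal}
There are $\hat\phi_\pm\in\KK[[1/\nu]]^2$, with constant terms $e_\pm$, and $\omega\in\KK$ such that
$$
A\hat\phi_\pm(\nu)=z^{\mp1}\hat\phi_\pm(\nu+1),\qquad(\partial-B)\hat\phi_\pm=\pm(\nu z'/z-\omega)\hat\phi_\pm.
$$
Moreover, the diagonal entries of $A_1$ in the basis $e_\pm$ vanish.
\end{lemma}

\begin{proof}
The matrix $A_0^{-1}A_1$ is traceless. Let $\mp\gamma$ be its diagonal entries in the basis $e_\pm$. As the eigenvalues of $A_0$ are distinct, we can solve
$$
A\hat\phi_\pm(\nu)=m_\pm\hat\phi_\pm(\nu+1),\qquad m_\pm=z^{\mp1}(1\mp\gamma/\nu),
$$
order by order. By \eqref{flat}, $(\partial-B(\nu+1))A=A(\partial-B(\nu))$. Since $m_+$ and $m_-$ have different constant terms, this gives $(\partial-B)\hat\phi_\pm=\eta_\pm\hat\phi_\pm$, where $\eta_\pm\in\KK((1/\nu))$ and
$$
\eta_\pm(\nu)-\eta_\pm(\nu+1)=m_\pm'/m_\pm.
$$
The left-hand side has no term in $1/\nu$, so $\gamma'=0$. The automorphism $z\mapsto1/z$ of $\KK$ changes the sign of $\gamma$. Hence $\gamma=0$, and $\eta_\pm\mp\nu z'/z$ does not depend on $\nu$. Finally, $\eta_++\eta_-=\partial\log(\hat\phi_+\wedge\hat\phi_-)=O(1/\nu)$, because $B$ is traceless.
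\end{proof}

By \eqref{flat}, the monic denominator of $B$, as a polynomial in $x$, is invariant under the shift. So it does not depend on $\nu$. Let $\Sigma$ be the finite set of poles of $A^{\pm1}$ and $B$ in the variable $\nu$. Let $Z$ be a finite set containing the poles of $B$ in $x$, the zeros of $\Delta'(\Delta^2-4)$, the poles of $\omega$, and the zeros and poles of the coordinates of $e_\pm$, on both sheets. The components of $K\setminus Z$ are analytic arcs, which we call \emph{bands}. The boundary values of $z$ on the two sides of a band are reciprocal.

The next lemma is a case of the discrete Levinson theorem (see \cite{BL}).

\begin{lemma}\label{jost}
For $x$ in $\Omega\setminus Z$, or on one side of a band, there are unique meromorphic functions $\phi_\pm(\nu)$ such that
$$
A\phi_\pm(\nu)=z^{\mp1}\phi_\pm(\nu+1),\qquad\phi_\pm\sim\hat\phi_\pm\quad(\nu\to\infty,\ |\arg(\pm\nu)|\le3\pi/4).
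$$
They are holomorphic in $x$ and continuous up to the bands. For $\nu\notin\Sigma\mp\NN$ they are holomorphic in $\nu$ and nonzero. They satisfy $(\partial-B)\phi_\pm=\pm(\nu z'/z-\omega)\phi_\pm$.
\end{lemma}

\begin{proof}
Use a truncation of the matrix $(\hat\phi_+,\hat\phi_-)$ as a gauge transformation. It takes $A$ to $\tilde A=\diag(z^{-1},z)+O(\nu^{-N})$, with $N\ge2$ as large as we like. Then
$$
z^{-1}\tilde A^{-1}=\diag(1,z^{-2})+O(\nu^{-N}),\qquad z^{-1}\tilde A=\diag(z^{-2},1)+O(\nu^{-N}),
$$
and the diagonal matrices have norm one. So the product of the first matrices at $\nu,\nu+1,\ldots$, applied to $(1,0)^T$, converges to $(1,0)^T+O(\nu^{1-N})$ in the sector, locally uniformly in $x$. This defines $\phi_+$ for large $\nu$, and the difference equation extends it. The second matrices at $\nu-1,\nu-2,\ldots$ define $\phi_-$.

The partial products are bounded. Hence a solution of the equation for $\phi_\pm$ which tends to zero as $\nu\to\pm\infty$ vanishes identically. This proves uniqueness and independence of $N$. It also proves the differential equation, because the difference of its two sides is such a solution, by \eqref{flat} and Lemma \ref{formal}.
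\end{proof}

We say that a function is \emph{moderate} at $x_0$ if it is bounded by a power of $1/|x-x_0|$ near $x_0$, or by a power of $|x|$ if $x_0=\infty$.

\begin{lemma}\label{growth}
Let $x_0\in Z\cup\{\infty\}$ and $\nu\notin\Sigma\mp\NN$. Then $\|\phi_\pm\|$ and $1/\|\phi_\pm\|$ are moderate at $x_0$ in $\Omega$. The bound for $\|\phi_\pm\|$ is locally uniform in $\nu$.
\end{lemma}

\begin{proof}
The two cases are alike, and we treat $\phi_+$. On a large circle, $\phi_+$ is the uniform limit of $z^{-j}\A_j(\nu)^{-1}e_+$. By Lemma \ref{norm}, these functions have poles of bounded order at infinity. By the maximum principle, $\phi_+$ is meromorphic there, and the case $x_0=\infty$ follows.

Now let $x$ be bounded, and put $\varepsilon=|z-z^{-1}|=|\Delta^2-4|^{1/2}$. After a unitary change of basis,
$$
A_0=\begin{pmatrix}z^{-1}&\beta\\0&z\end{pmatrix},\qquad A_1=\begin{pmatrix}a_1&a_2\\a_3&-a_1\end{pmatrix},
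$$
since $\tr A_1=0$ by Lemma \ref{formal}. The identity $\tr A_0^{-1}A_1=0$ reads $\beta a_3=(z-z^{-1})a_1$, so $\beta a_3=O(\varepsilon)$. Put
$$
t_n=\max(\varepsilon,1/n),\qquad\Lambda_n=\diag\big(1,\ t_n/(t_n+|\beta|)\big).
$$
Then $\Lambda_{n+1}^{-1}\Lambda_n=I+O(1/n)$, $\Lambda_n^{-1}=O(1/t_n)$ and $\Lambda_n^{-1}A_1\Lambda_n=O(1)$. Moreover,
\begin{equation}\label{scal}
\Lambda_n^{-1}A(\nu+n)\Lambda_n=\begin{pmatrix}z^{-1}&O(t_n)\\0&z\end{pmatrix}+\frac{\Lambda_n^{-1}A_1\Lambda_n}{n}+O\Big(\frac1{t_nn^2}\Big).
\end{equation}
Let $N=\lceil C_0/\varepsilon\rceil$, with $C_0$ a large constant. For $n\le N$, the matrix \eqref{scal} and its inverse have norm $1+O(1/n)$, because $|z|\le1+\varepsilon$. Hence $z^{-N}\A_N(\nu)^{-1}$ and its inverse are bounded by a power of $1/\varepsilon$.

For $n\ge N$ the matrix $\Lambda_n$ is constant, and a bounded unipotent matrix diagonalizes the first term of \eqref{scal}. The second term is then off-diagonal, by Lemma \ref{formal}, and a gauge transformation $I+O(1/(\varepsilon n))$ removes it. What remains is $O(1/(\varepsilon n^2))$, whose sum over $n\ge N$ is $O(1/C_0)$. So the product in the proof of Lemma \ref{jost} shows that $\|\phi_+(\nu+N)\|/\|e_+\|$ lies between two powers of $\varepsilon$, up to constant factors. It remains to use $\phi_+(\nu)=z^{-N}\A_N(\nu)^{-1}\phi_+(\nu+N)$.
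\end{proof}

\begin{lemma}\label{slope}
For large integers $n$, the slope of $\phi_+(n,x)$ near $x=\infty$ is equivalent to $\St$.
\end{lemma}

\begin{proof}
The coefficient of $x^{-k-1}$ in $\delta_n=p_n\St-\hat p_n$ is the coefficient of $p_0$ in $x^kp_n$. It vanishes for $k<n$, and it is at most $C^k$ by \eqref{bdd}. By Lemma \ref{norm}, for large $|x|$ the vectors $G_n^{-1}(\delta_{dn},\delta_{dn+1})^T$ form a nonzero solution of $V_{n+1}=A(n)V_n$ which tends to zero. So does $z^{-n}\phi_+(n)$. The determinant of two independent solutions has a nonzero limit, because $\det A=1+O(\nu^{-2})$. Hence the two solutions are proportional, and $\delta_{dn+1}/\delta_{dn}$ is equivalent to $\St$.
\end{proof}

\section{Connection coefficients and the classification}

A \emph{frame} at a point of $\Omega\setminus Z$ is a choice of germs $\lambda$ and $g\ne0$ such that $e^{2\lambda}=z^2$ and $g'=\omega g$. It defines two solutions
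$$
y_\pm=(ge^{-\nu\lambda})^{\pm1}\phi_\pm
$$
of the system $\partial y=By$. Their Wronskian $W(\nu)=\phi_+\wedge\phi_-$ is locally constant in $x$, so it is the same at all points of $\Omega\setminus Z$. It tends to $1$ as $\im\nu\to\pm\infty$.

Continue a frame along a path in $\Omega\setminus Z$ up to one side of a band. There $\lambda=i\theta$ with $\theta$ real, and we call $j=\lfloor\theta/\pi\rfloor$ the \emph{index} of the path. Every integer is an index. Indeed, $\im\lambda$ takes all real values on a large circle, and a generic level curve of $\im\lambda$ leads from there to a band.

We mark with an asterisk the objects on the other side of the band. Since $z^*=1/z$, the vectors $e_\pm^*$ are proportional to $e_\mp$. The \emph{opposite frame} is defined by $\lambda^*=-\lambda$ and $g^*e_+^*=g^{-1}e_-$. It follows that $(g^*)^{-1}e_-^*=-ge_+$. All four solutions continue across the band, so we can write
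\begin{equation}\label{conn}
y_+^*=Ry_++Dy_-,\qquad y_-^*=-\tilde Dy_+-\tilde Ry_-,
\end{equation}
with coefficients depending only on $\nu$. We put $w=e^{2\pi i\nu}$.

\begin{lemma}\label{data}
\begin{enumerate}
\item The functions $D$, $\tilde D$ and $\Theta=R\tilde R$ are the same for all frames and paths.
\item For a given frame, $R=R_j$ and $\tilde R=\tilde R_j$ are rational functions of $w$ which depend only on the index $j$. There are constants $r_j,\tilde r_j$ such that
$$
R_{j-1}-R_j=r_jw^j,\qquad\tilde R_j-\tilde R_{j-1}=\tilde r_jw^{-j}.
$$
Moreover, $R_j=\sum_{i>j}r_iw^i$ near $w=0$, and $R_j=-\sum_{i\le j}r_iw^i$ near $w=\infty$.
\item Replacing $(\lambda,g)$ by $(\lambda+i\pi l,\chi g)$ replaces $r_j$ by $\chi^{-2}r_{j-l}$.
\item For the frame opposite to a path of index $j$, we have $R^*_{-j-1}=\tilde R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Wronskian of any two of the solutions in \eqref{conn} satisfies $f(\nu+1)=\det A(\nu)f(\nu)$. Hence the coefficients in \eqref{conn} have period one.

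The function $DW=y_+\wedge y_+^*$ tends to $1$ as $\nu\to+\infty$, so it equals $\prod_{n\ge0}\det A(\nu+n)^{-1}$. Similarly, $\tilde DW=\prod_{n\ge1}\det A(\nu-n)$. Since $y_+^*\wedge y_-^*=W$, we get $R\tilde R=D\tilde D-1$. This proves (1).

We have $R=y_+^*\wedge y_-/W$ and $|e^{2\nu\lambda}|=|w|^{\theta/\pi}$. The expansions of Lemma \ref{jost} all hold as $\im\nu\to\pm\infty$ in a vertical strip. Therefore $R=O(|w|^{\theta/\pi})$ both as $w\to0$ and as $w\to\infty$. So $R$ is rational, with order at least $j+1$ at $0$ and degree at most $j$ at $\infty$. In the same way, $\tilde R$ has order at least $-j$ and degree at most $-j-1$.

Take two paths, with coefficients $R^{(1)}$ and $R^{(2)}$, and continue the two solutions $y_+^*$ back to the initial point. Their difference is $(R^{(1)}-R^{(2)})y_+$. When $\re\nu$ is large, both are holomorphic in $\nu$ and $y_+\ne0$. So $R^{(1)}-R^{(2)}$ is a Laurent polynomial in $w$. By the bounds above, it is zero if the indices agree, and it is a multiple of $w^j$ if they are $j-1$ and $j$. The same argument, with $y_-^*$ and $\re\nu\to-\infty$, applies to $\tilde R$. The two expansions follow from the bounds, and (2) is proved.

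The change in (3) multiplies $R$ by $\chi^{-2}w^l$ and adds $l$ to the index. For (4), note that taking the opposite frame twice gives $-y_\pm$. Inverting \eqref{conn}, we get $-y_+=\tilde Ry_+^*+Dy_-^*$.
\end{proof}

The case $\Theta=0$ corresponds to the Chebyshev polynomials.

\begin{lemma}\label{cheb}
If $\Theta=0$, then statement (3) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
On a given band, either $R=0$ or $\tilde R=0$. Say $R=0$, the other case being symmetric. Then $\phi_+^*$ and $\phi_-$ have the same slope. This slope is meromorphic in $\nu$, and it has a finite limit as $\nu\to\infty$ in two sectors which cover all directions. So it is rational in $\nu$, and its expansion at infinity is the slope of $\hat\phi_-$.

This holds for uncountably many $x$. By Kronecker's criterion on Hankel determinants, the slope of $\hat\phi_-$ lies in $\KK(\nu)$. Applying $z\mapsto1/z$, so does the slope of $\hat\phi_+$. This rational slope defines an invariant line of the difference system, which carries a solution decaying as $\nu\to+\infty$. Hence it is the slope of $\phi_+$. By Lemma \ref{slope}, $\St\in\KK$. As $\St$ is not rational, it is equivalent to $4/z=\St_{0,1/2,1}((\Delta+2)/4)$.
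\end{proof}

From now on $\Theta\ne0$. The following lemma is the heart of the proof.

\begin{lemma}\label{period}
There is $k\ge1$ such that $\{j:r_j\ne0\}$ is a coset of $k\ZZ$. On this coset $r_{j+2k}/r_j$ is constant, and $R_jR_{j-1}$ is a nonzero constant multiple of $w^{2j}\Theta$.
\end{lemma}

\begin{proof}
No $R_j$ vanishes. By the expansions in Lemma \ref{data}, the set of $j$ with $r_j\ne0$ is unbounded in both directions. The identity $R_{j-1}\tilde R_{j-1}=R_j\tilde R_j$ gives
$$
r_jw^j\tilde R_{j-1}=\tilde r_jw^{-j}R_j.
$$
Suppose that $r_j\ne0$. Then $\tilde r_j\ne0$, and multiplying by $R_{j-1}$ we get
\begin{equation}\label{key}
R_jR_{j-1}=(r_j/\tilde r_j)\,w^{2j}\Theta.
\end{equation}
Let $j'$ be the next index with $r_{j'}\ne0$. The orders of vanishing at $w=0$ in \eqref{key} give $j'+j=2j+k$, where $k$ is the order of $\Theta$. So all the gaps are equal to $k$.

Now $R_{j+k-1}=R_j$ and $R_{j-1}=R_{j-k}$. Dividing \eqref{key} at $j+k$ by \eqref{key} at $j$, we find $R_{j+k}=\gamma_jw^{2k}R_{j-k}$ for some constant $\gamma_j\ne0$. This means that $r_{i+2k}=\gamma_jr_i$ for all $i>j-k$. Hence $\gamma_j$ does not depend on $j$.
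\end{proof}

The integers $l$ for which $(r_{j+l})_j$ is proportional to $(r_j)_j$ form a group $m\ZZ$, where $m=k$ or $m=2k$. By Lemma \ref{data}(3), we can fix a frame with $r_0=1$. We call a frame \emph{normalized} if it has the same sequence $(r_j)_j$ as this one. Continuation preserves this property. Again by Lemma \ref{data}(3), the normalized frames at a point are obtained from any one of them by the iterates of
\begin{equation}\label{deck}
(\lambda,g)\mapsto(\lambda+i\pi m,\chi g),\qquad\chi^{-2}=r_m,
\end{equation}
up to the sign of $g$. Therefore $\zeta=e^{2\lambda/m}$ is a single-valued function on $\Omega\setminus Z$, with $\zeta^m=z^2$. Up to sign, the normalized frames correspond to the branches of $\log\zeta$.

In a normalized frame we put $\tilde y=R_0y_++Dy_-$. This is the continuation of $y_+^*$ along a path of index $0$. So, when $\re\nu$ is large, $\Psi=(y_+,\tilde y)$ is a fundamental matrix of $\partial y=By$ which is holomorphic in $\nu$.

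\begin{lemma}\label{pull}
The function $P_0=\zeta+1/\zeta$ is a nonconstant polynomial. For large integers $n$, the solutions of $\partial y=B(n,x)y$ form, up to signs, the pullback by $P_0$ of a local system of rank two on $\CC\setminus\{-2,2\}$. The line spanned by $y_+$ corresponds to a line which is invariant under the monodromy at infinity.
\end{lemma}

\begin{proof}
Continue a normalized frame to a band, with index $j$, where $ik\le j<(i+1)k$. Then $R_j=R_{ik}$. By Lemmas \ref{data}(4) and \ref{period},
$$
R^*_{-j-1}=\Theta/R_{ik}\ \propto\ w^{-2ik}R_{ik-1}\ \propto\ R_{-ik-1}=R_{-j-1}.
$$
The sequence $(r_l^*)_l$ is a multiple of a translate of $(r_l)_l$, and we have just seen that they are proportional for large $l$. So they are proportional. Thus the opposite frame becomes normalized when $g^*$ is multiplied by a constant, and up to sign this constant depends only on $i$. In particular, the boundary values of $\zeta$ on the two sides of a band are reciprocal. Hence $P_0$ is holomorphic on $\CC\setminus Z$ and bounded near $Z$. It grows like $|x|^{2d/m}$, so it is a nonconstant polynomial.

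Add to $Z$ the zeros of $P_0'(P_0^2-4)$. Where $\im P_0>0$, use the normalized frame with $0<\im\log\zeta<\pi$. Where $\im P_0<0$, use the one with $-\pi<\im\log\zeta<0$. We compare these frames along the three parts of the set where $P_0$ is real.

Where $P_0>2$, they agree up to sign. Where $P_0<-2$, they are related by \eqref{deck}, that is, by a fixed diagonal matrix. Where $-2<P_0<2$ we are on a band, and on the side $\im P_0>0$ we have $0<\theta<m\pi/2\le k\pi$. So $i=0$, $R=R_0$ and $\tilde R=\Theta/R_0$. By \eqref{conn} and the first paragraph, the two frames are related by a matrix which, up to sign, is the same on all the bands.

The same is then true of the three transition matrices for $\Psi$, and these are holomorphic and invertible at $\nu=n$. We use them to glue the trivial local systems on the upper and lower half-planes along $(2,\infty)$, $(-\infty,-2)$ and $(-2,2)$. The first two matrices preserve the line spanned by $y_+$.
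\end{proof}

\begin{lemma}\label{reg}
For large integers $n$, the system $\partial y=B(n,x)y$ has only regular singular points.
\end{lemma}

\begin{proof}
Fix $x_0\in Z\cup\{\infty\}$, an open sector in $\Omega$ with vertex $x_0$, and a normalized frame on it. The function $R_0$ is nonzero, vanishes at $w=0$ and is bounded at $w=\infty$. So it has a pole $e^{2\pi i\nu_0}$, say of order $s$, and we may take $\re\nu_0$ large. As $\tilde y$ is holomorphic at $\nu_0$, integration around a small circle gives
$$
y_+(\nu_0)=C\oint(\nu-\nu_0)^{s-1}D(\nu)\,y_-(\nu)\,d\nu,
$$
with $C$ independent of $x$. By Lemma \ref{growth}, $g^2$ is moderate at $x_0$. The same argument, applied to $\tilde Dy_++\tilde R_0y_-$ at a pole of $\tilde R_0$ with $\re\nu_0$ very negative, shows that $g^{-2}$ is moderate.

Thus $y_\pm$ are moderate, uniformly for $\nu$ on a small circle around $n$. By Cauchy's formula, $\Psi$ is moderate at $\nu=n$. But at an irregular singular point, a traceless $2\times2$ system has exponential factors $e^{q}$ and $e^{-q}$ with $q\ne0$. It then has a solution of exponential growth along some ray of any open sector.
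\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{easy} and \ref{cheb}, it remains to prove that (1) implies (3) when $\Theta\ne0$. Fix a large $n$, and put $P=(P_0+2)/4$. In the coordinate $t=1/P$, the local system of Lemma \ref{pull} lives on $\mathbb P^1\setminus\{0,1,\infty\}$, and its distinguished line is invariant around $t=0$.

By the Riemann-Hilbert correspondence \cite{PS2}, it is the local system of solutions of a regular singular system with poles only at $0,1,\infty$. Let $\Xi(t)$ be the fundamental matrix which corresponds to $\Psi$, and let $f(t)$ be the slope of its first column. It is meromorphic at $t=0$. The matrix $\Xi(1/P(x))\Psi(x)^{-1}$ is single-valued up to sign, and it has moderate growth by Lemma \ref{reg}. So it is a scalar multiple of a rational matrix. By Lemma \ref{slope}, $\St$ is equivalent to $f(1/P)$. In particular, $f$ is not rational. It is enough to show that $f(t)$ is equivalent to some $\St_{a,b,c}(1/t)$.

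Suppose first that the local system is irreducible. By Riemann's theorem (see \cite{BH}), after a twist of rank one it is that of a hypergeometric equation with $a,b,c-a,c-b\notin\ZZ$. Its monodromy at $t=0$ is not scalar. So every invariant line is spanned by a solution which is a power of $t$ times a Gauss series $F_0$, whose parameters satisfy the same conditions. Hence $f$ is equivalent to $F_0'/F_0$, and by \eqref{g2} to $tF_1/F_0=\St_{a,b,c}(1/t)$.

Suppose now that it is reducible. Then the system can be made triangular over $\CC[t^{\pm1},(1-t)^{-1}]$, with diagonal entries having only simple poles. After replacing $f$ by an equivalent function, which includes multiplying it by a power of $1-t$, we get
$$
t(1-t)f'=(\alpha(1-t)-\beta t)f+\varrho,
$$
with $\alpha,\beta\in\CC$ and $\varrho$ a Laurent polynomial. The coefficients of $f$ then satisfy $(i-\alpha)f_i=(i-1-\alpha-\beta)f_{i-1}$ for large $i$. So, for a large integer $N$, the function $f$ is a Laurent polynomial plus a nonzero multiple of
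$$
t^N{}_2F_1(1,N-\alpha-\beta;N+1-\alpha;t)=t^{N-1}\St_{0,b,c}(1/t),
$$
where $c=N-1-\alpha$ and $b=c-\beta$. Since $f$ is not rational, $\beta\ne-1,-2,\ldots$, and the parameters are admissible.
\end{proof}

As an illustration, we decide which meromorphic modifications of the Jacobi weight are holonomic.

\begin{corollary}
Let $\alpha,\beta>-1$, and let $h$ be meromorphic in $\CC$ and positive on $[-1,1]$. The orthogonal polynomials for $(1-x)^\alpha(1+x)^\beta h(x)$ on $[-1,1]$ are holonomic if and only if $h$ is rational.
\end{corollary}

\begin{proof}
If $h$ is rational, then $\St$ is equivalent to the Stieltjes function of the Jacobi weight, and statement (3) of Theorem \ref{main} holds. Conversely, (3) shows that all the branches of $\St$ lie in the Picard-Vessiot field of a Fuchsian equation. The weight is a constant multiple of the difference of two branches. After adjoining $(1-x)^\alpha(1+x)^\beta$, we find $h$ in the Picard-Vessiot field of a Fuchsian equation. A single-valued element of such a field is rational, by Schlesinger's density theorem \cite{PS2}.
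\end{proof}

\end{document}
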